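\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\begin{document}
\title{A Short Proof of the Relaxation of Trapped Solitons\\ in Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We give a short proof of the theorem of Gang and Sigal on solitons trapped in a potential well, in dimensions $d=1$ and $d\ge3$. If the oscillation in the well first couples to radiation through its $(N+1)$-st harmonic, then its amplitude decays like $t^{-1/2N}$, the rest of the perturbation decays locally like $t^{-1/N}$, and the amplitude obeys a damped equation in normal form. The proof consists of one recursion, one Volterra estimate and one bootstrap. The only dispersive estimates it quotes are scalar ones. It also gives a matching lower bound on the amplitude.

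\section{Introduction}
We consider the equation
\begin{equation}\label{NLS}
i\partial_t\psi=-\Delta\psi+V_h\psi-f(|\psi|^2)\psi,\qquad x\in\R^d,\quad d\ne2,
\end{equation}
with $V_h(x)=V(hx)$ and $f(0)=0$. For small $h$ it has solitons $e^{i\lambda t}\phi^\lambda$ located near a minimum of $V$. A displaced soliton oscillates about the minimum with a small frequency $\epsilon$. The continuous spectrum starts at the frequency $\lambda$, so only the harmonics of order above $\lambda/\epsilon$ radiate. Gang and Sigal \cite{GS} showed that this is enough to bring the soliton to rest, and they found the rate.

Their proof expands the radiation to order $2N$ in the amplitude $z$ of the oscillation. The coefficients are products of resolvents evaluated on the continuous spectrum. Their reality properties are then followed through several normal form transformations, and the remainders are controlled by a list of estimates on the non-self-adjoint linearized propagator.

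Here we argue in three steps.
\begin{enumerate}
\item We deform the soliton into a localized polynomial profile $\Phi(\lambda,z)$, on which the conservative motion is a pure rotation of $z$ up to order $2N+1$. Time reversal accounts for all reality properties.
\item We subtract a single outgoing wave $z^{N+1}\Psi$ from the radiation. This produces the damping term. No further expansion is needed.
\item We estimate what is left from a Volterra equation built on a scalar Schr\"odinger flow. That flow commutes with the gauge group, so the varying phase of the soliton is a small perturbation.
\end{enumerate}

The damping mechanism goes back to \cite{Si,BP,SW}. For $N=1$ see also \cite{BS,TY}; the subtraction of an outgoing wave comes from this line of work. For general $N$, stability in the energy space and the sign of the damping were established in \cite{CMi,Cu}. Rates for Klein--Gordon equations were obtained by normal forms in \cite{LLY}. The closest earlier work, and the simplest approach known to us, is that of Cuccagna and Maeda \cite{CM}. It treats several internal modes in $d=3$, relies on the scattering theory of the linearized operator, and gives neither rates nor an effective equation.

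The idea of a refined profile, and the cancellation it causes in the modulation equations, are taken from \cite{CM}. The use of a Wiener theorem to absorb a time-dependent phase is due to Beceanu \cite{Be}. We add two things. The recursion for the profile is continued in the tangential directions, so that it delivers the normal form directly. The Wiener argument is run with pointwise rates and with a comparison operator which makes it work for $d=1$ as well. No estimate of \cite{GS} is used.

We write $\cH^k$, $\cL^p$, $\cS$ for the Sobolev, Lebesgue and Schwartz spaces, $\jb x=(1+|x|^2)^{1/2}$, and $w(t)=\jb t^{-3/2}$. The symbol $*$ is convolution on $[0,t]$. For $d\ge3$ all functions are symmetric under permutations of the coordinates.

\section{Hamiltonian Structure and Solitons}
We identify $\psi$ with $(\re\psi,\im\psi)$. Multiplication by $-i$ becomes the matrix $J$ below, and from now on $i$ refers to the complexification of $\R^2$. Put
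\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \Omega(u,v)=\int u\cdot Jv,\qquad \cN(u)=f(|u|^2)u,
\]
with $\Omega$ extended bilinearly. Then \eqref{NLS} is the Hamiltonian system
\[
\dot\psi=\mathcal G(\psi):=J\big[(-\Delta+V_h)\psi-\cN(\psi)\big],
\]
and $e^{i\theta}$ acts as $e^{-\theta J}$. The setting is that of \cite{GS}.
\begin{enumerate}
\item[(fA)] $f$ is smooth, $|f'(s)|\lesssim1+s^{a-1}$ and $|f(s)|\lesssim1+s^b$ for $s\ge1$, where $a<2/(d-2)_+$ and $b<2/d$.
\item[(fB)] $f$ satisfies the Berestycki--Lions conditions for the existence of ground states when $V=0$.
\item[(VA)] $V$ is smooth, has a non-degenerate local minimum at $0$, and is radial if $d\ge3$.
\item[(VB)] $V$ and its derivatives decay exponentially.
\end{enumerate}
Under (fA), Equation \eqref{NLS} is globally well posed in $\cH^1$, and conservation of mass and energy bounds $\|\psi(t)\|_{\cH^1}$. It follows that $\|\jb x\psi(t)\|_2\lesssim\jb t$ if $\jb x\psi(0)\in\cL^2$. For $k>d/2$, regularity in $\cH^k$ persists as long as $\|\psi\|_\infty$ stays bounded. See \cite{Caz}.

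Conditions (fB) and (VA) serve only to produce the trapped solitons \cite{FW,Oh} and their oscillation mode. The solitons form a smooth curve $\lambda\mapsto\phi=\phi^\lambda\in\cS$ of positive solutions of $(-\Delta+V_h+\lambda)\phi=\cN(\phi)$. We denote by $\mathcal I$ the open set on which $\partial_\lambda\|\phi^\lambda\|_2^2>0$.

\section{Linearized Equation and Resonances}
The linearization at $\phi=(\phi^\lambda,0)$ is
\[
L=L(\lambda)=J\big[-\Delta+V_h+\lambda-\cN'(\phi)\big]=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix}.
\]
We have $L_-\phi=0$ and $L_+\partial_\lambda\phi=-\phi$. The oscillation mode consists of $\epsilon>0$ and real $\xi,\eta\in\cS$, all smooth in $\lambda$, with
\[
L_+\xi=\epsilon\eta,\qquad L_-\eta=\epsilon\xi,\qquad \kappa:=\textstyle\int\xi\eta>0 .
\]
The planes spanned by $(0,\phi),(\partial_\lambda\phi,0)$ and by $(\xi,0),(0,\eta)$ are symplectic, $L$-invariant and $\Omega$-orthogonal to each other. Let $P=P(\lambda)$ be the $\Omega$-orthogonal projection onto their sum. It commutes with $L$. The spectral hypotheses are as follows.
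\begin{enumerate}
\item[(SA)] All eigenvectors and associated eigenvectors of $L$ lie in $\Ran P$.
\item[(SB)] There are no threshold resonances: a solution of $Lu=\pm i\lambda u$ with $|u|\lesssim\jb x^{-(d-2)_+}$ belongs to $\cL^2$.
\item[(FGR)] $N\epsilon<\lambda<(N+1)\epsilon$ for an integer $N\ge1$, and $\re\tilde Y_N(\lambda)<0$.
\end{enumerate}
Here $\tilde Y_N$ is the normal form coefficient of \cite{GS}. Its definition is recalled in Appendix \ref{app}.

\section{Main Results}
The last hypothesis concerns $d=1$ only.
\begin{enumerate}
\item[(fC)] If $d=1$, then $f(s)=O(s^{3N+1})$ as $s\to0$.
\end{enumerate}
Let $k=[d/2]+3$ for $d\ge3$ and $k=1$ for $d=1$, and let $\nu$ be large. The next two statements are Theorems 5.1 and 5.2 of \cite{GS}. In them we use scalar notation for $\psi$.

\begin{theorem}\label{T1}
Assume the conditions above, and fix $\lambda_0\in\mathcal I$ and $c>0$. Suppose that $\delta:=|z_1^0-iz_2^0|$ is sufficiently small and that, for some $\gamma_0\in\R$, the function $u_0=\psi(0)-e^{i\gamma_0}(\phi^{\lambda_0}+z_1^0\xi+iz_2^0\eta)$ satisfies
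\begin{equation}\label{data}
\|u_0\|_{\cH^k}+\|\jb x^{2\nu}u_0\|_2\le c\,\delta^2 .
\end{equation}
Then for all $t\ge0$
\[
\psi(t)=e^{i\int_0^t\lambda(s)ds+i\gamma(t)}\big[\phi^{\lambda(t)}+z_1(t)\xi+iz_2(t)\eta+R(t)\big],
\]
where $\lambda(t)\in\mathcal I$, the functions $\lambda,\gamma,z_1,z_2$ are $C^1$, $R\in C(\cH^k)\cap C^1(\cH^{k-2})$, and
\begin{enumerate}
\item[(A)] $\|\jb x^{-2\nu}R(t)\|_2\le C(1+t)^{-1/N}$;
\item[(B)] $z:=z_1-iz_2$ satisfies $|z(t)|\le C(1+t)^{-1/2N}$.
\end{enumerate}
More precisely, $m/2\le|z|\le2m$, where
\begin{equation}\label{m}
m(t)=(\delta^{-2N}+2N\Gamma t)^{-1/2N},\qquad\Gamma=-\re\tilde Y_N(\lambda_0).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
In the situation of Theorem \ref{T1}:
\begin{enumerate}
\item[(A)] $\lambda(t)$ converges to some $\lambda_\infty\in\mathcal I$.
\item[(B)] There is a change of variables $\beta=z+O(|z|^2)$ such that
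\[
\dot\beta=i\epsilon(\lambda)\beta+\sum_{n=1}^NY_n(\lambda)\beta^{n+1}\bar\beta^n+O(|\beta|^{2N+2}),
\]
with $Y_n$ purely imaginary for $n<N$ and $\re Y_N=\re\tilde Y_N<0$. The remainder is also $O((1+t)^{-1-1/N})$, with a constant independent of $\delta$.
\end{enumerate}
For every $N$ there is $G=G(\lambda)\in\cS$ such that, with $\sigma_1=-J$ and $\jb{u,v}=\int\bar u\cdot v$,
\begin{equation}\label{FGR}
\re Y_N=\tfrac{2(N+1)}\kappa\im\big\langle\sigma_1\big(L-i(N+1)\epsilon-0\big)^{-1}G,G\big\rangle .
\end{equation}
The right side is $\le0$ whether or not the sign in (FGR) is assumed.
\end{theorem}

\begin{remark}\rm
For $d\ge3$ the assumption $f''(0)=f'''(0)=0$ of \cite{GS} is not needed. For $d=1$ the condition printed in \cite{GS} is $f^{(j)}(0)=0$ for $2\le j\le3N+1$. The proof there uses $f'(0)=0$ as well, since its Theorem 11.1 bounds the nonlinearity by a power $6N+3$ of the radiation. Our (fC) is the order of vanishing which that bound requires. We make no claim about a cubic term in one dimension. The strict inequality $N\epsilon<\lambda$ and the decay of the derivatives of $V$ are also used tacitly in \cite{GS}.
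\end{remark}

From now on $\lambda$ stays in a small neighborhood of $\lambda_0$. We take $\delta>0$, since otherwise $\psi$ is a soliton.

\section{Estimates on the Propagator}\label{S:lin}
\subsection{The scalar flow}
Let $H=-\Delta+W$. For $d\ge3$ take $W=0$. For $d=1$ take any nonzero $W\ge0$ in $C_c^\infty$. In the latter case $H$ has no eigenvalues and $Hu=0$ has no bounded solution $u\neq0$. For such operators \cite{GoS} and \cite[Section 3]{Sch} give
\begin{equation}\label{1d}
\|e^{itH}u\|_\infty\lesssim|t|^{-1/2}\|u\|_1,\qquad\|\jb x^{-1}e^{itH}u\|_\infty\lesssim|t|^{-3/2}\|\jb xu\|_1 .
\end{equation}

Put $\ell=[d/2]+1$ for $d\ge3$, $\ell=0$ for $d=1$, and $\sigma=d+3$. Our basic space $X$ has the local norm
\[
\|u\|:=\|\jb x^{-\sigma}u\|_{\cH^\ell}.
\]
For $d\ge3$, tile $\R^d$ by unit cubes $Q$ and let $[u]_p$ be the $\ell^p$ norm of the sequence $\|u\|_{\cH^\ell(Q)}$. Each $\cH^\ell(Q)$ is an algebra, $[u]_2\simeq\|u\|_{\cH^\ell}$, and $\|u\|+\|u\|_\infty\lesssim[u]_\infty$. Unitarity for $t\le1$ and the free $\cL^{p'}\to\cL^p$ estimate for $t\ge1$ give
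\begin{equation}\label{3d}
[e^{tJH}u]_p\lesssim\jb t^{3/p-3/2}[u]_1,\qquad2\le p\le\infty .
\end{equation}
Sources are measured by $\|u\|_*=[u]_1$ for $d\ge3$, and by $\|u\|_*=\|u\|_2+\|\jb xu\|_1$ for $d=1$. In all dimensions
\begin{equation}\label{loc}
\|e^{tJH}u\|\lesssim w(t)\|u\|_* ,
\end{equation}
and the same holds with $\sigma-1$ in place of $\sigma$. Write
\[
L_0=J(H+\lambda),\qquad B=B(\lambda)=L-P-L_0 .
\]
The operator $B$ is the sum of a Schwartz matrix potential and $-P$, so $\|Bu\|_*\lesssim\|u\|$. By \eqref{loc} the integral
\[
R_0(\zeta)b:=\int_0^\infty e^{-\zeta\tau}e^{\tau L_0}b\,d\tau=(\zeta+0-L_0)^{-1}b
\]
converges in $X$ and is continuous in $(\lambda,\zeta)$ for $\re\zeta\ge0$. We call the functions $R_0(\zeta)b$ with $b\in\cS$ \emph{outgoing}. Schwartz functions are outgoing.

\begin{lemma}\label{L:out}
If $b\in\cS$ and $\zeta\in i\R\setminus\{\pm i\lambda\}$, then $\|e^{tJH}R_0(\zeta)b\|\le Cw(t)$. The constant depends only on a seminorm of $b$ and on the distance from $\zeta$ to $\pm i\lambda$.
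\end{lemma}
\begin{proof}
Diagonalize $J$. Up to conjugation and a phase, we must bound $\int_t^\infty e^{iE\tau}u(\tau)d\tau$, where $u=e^{-i\tau H}b$ and $E\ne0$. After one integration by parts it suffices to show $\|\partial_\tau u\|\lesssim\jb\tau^{-5/2}$. The usual dilation identity
\[
(i\partial_\tau-H)(2\tau\partial_\tau u+x\cdot\nabla u)=(2W+x\cdot\nabla W)u,
\]
Duhamel's formula and $w*w\lesssim w$ give $\|2\tau\partial_\tau u+x\cdot\nabla u\|\lesssim w$. Apply \eqref{loc} with the weight $\sigma-1$ to $b$ and to $Hb$. By ellipticity $\|x\cdot\nabla u\|\lesssim w$, and the claim follows.
\end{proof}

\subsection{The Volterra equation}
Let $K(t)=e^{tL_0}B$, so that $\|K(t)\|_{X\to X}\lesssim w(t)$ and the Laplace transform is $\hat K(\zeta)=R_0(\zeta)B$. For $t>0$ the kernel of $e^{itH}$ is bounded, and it commutes with derivatives when $\ell>0$. Hence $K(t)$ is compact on $X$. Being also strongly continuous, $K$ is Bochner integrable, and $\hat K(\zeta)$ is compact.

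\begin{lemma}\label{L:inv}
At $\lambda=\lambda_0$ the operator $1-\hat K(\zeta)$ is invertible for all $\re\zeta\ge0$.
\end{lemma}
\begin{proof}
By compactness it suffices to consider $u=\hat K(\zeta)u$. By elliptic regularity $u$ is smooth and $Bu\in\cS$. Moreover $(L-P-\zeta)u=0$. The spectrum of $L$ on $\Ran P$ is imaginary, so $Pu=0$ and $Lu=\zeta u$. By (SA) it remains to show that $u\in\cL^2$.

This is clear if $\zeta$ is not in the spectrum of $L_0$. If $\zeta=\pm i\lambda$, the Green's function of $H$ at zero energy gives $|u|\lesssim\jb x^{-(d-2)_+}$, and (SB) applies. In the remaining case we use the flux argument, as in \cite{Ag}. Diagonalize $J$. One component of $u$ is Schwartz. The other is $(-\Delta-E\pm i0)^{-1}b$ with $E>0$ and $b\in\cS$. The equation $Lu=\zeta u$ has the form $\Delta u=M(x)u$ with $M$ Hermitian, so $\im(\bar u\cdot\nabla u)$ has zero flux through every sphere. As the radius tends to infinity, this flux tends to a nonzero multiple of the integral of $|\hat b|^2$ over the sphere of radius $\sqrt E$. So $\hat b$ vanishes on that sphere, and $u\in\cS$.
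\end{proof}

By continuity $1-\hat K(ij\epsilon)$ is invertible for $|j|\le N+1$ and $\lambda$ near $\lambda_0$. Therefore, for $b\in\cS$, the equation
\begin{equation}\label{hom}
(ij\epsilon-L+P)u=b
\end{equation}
has exactly one outgoing solution, $u=(1-\hat K(ij\epsilon))^{-1}R_0(ij\epsilon)b$. If $Pb=0$, then $Pu=0$. Let $b$ depend smoothly on $\lambda$. For $|j|\le N$ the point $ij\epsilon$ lies in the gap, so $u\in\cS$ and $u$ is smooth in $\lambda$. For $j=N+1$ the map $\lambda\mapsto u\in X$ is $C^1$. This is because $(H-E\pm i0)^{-1}$ is $C^1$ in $E>0$ as a map from $\jb x^{-\sigma}\cL^2$ to $\jb x^\sigma\cL^2$ when $\sigma>3/2$ (limiting absorption, \cite{Ag,JK}).

\begin{proposition}\label{P:lin}
Let $|\lambda(t)-\lambda_0|+|\dot\theta(t)-\lambda_0|\le a$ on $[0,T]$ with $a$ small, and put
\[
U(t,s)=e^{(\theta(t)-\theta(s))J}e^{(t-s)JH}.
\]
If $g\in C([0,T];X)$ and $g(t)=g_0(t)+\int_0^tU(t,s)B(\lambda(s))g(s)\,ds$, then
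\[
\|g\|\lesssim\|g_0\|+w*\|g_0\|
\]
on $[0,T]$, with a constant independent of $T$.
\end{proposition}
\begin{proof}
We use the operator-valued Paley--Wiener lemma \cite[Theorem 0.7]{Pr}: if $K\in\cL^1(\R_+;\mathcal B(X))$ and $1-\hat K(\zeta)$ is invertible for $\re\zeta\ge0$, there is $S\in\cL^1(\R_+;\mathcal B(X))$ with $S=K+K*S=K+S*K$. By Lemma \ref{L:inv} it applies to our $K$ at $\lambda_0$.

A classical device from renewal theory shows that
\begin{equation}\label{ren}
\|K\|\lesssim w\ \text{ and }\ S\in\cL^1\quad\Longrightarrow\quad\|S\|\lesssim w,
\end{equation}
with a constant depending only on these two bounds. Indeed $S$ is bounded, and multiplying $S=K+K*S$ by $t$ gives
\[
tS=(1+S*)\big(tK+(tK)*S\big).
\]
Since $tK$ is bounded, so is $tS$. An integrable kernel which is $O(\jb t^{-1})$ preserves the class $O(\jb t^{-1/2})$, as one sees by splitting the convolution at $t/2$. Since $tK$ belongs to this class, so does $tS$.

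Now write the equation as $g=g_0+K*g+Dg$. The kernel of $D$ is bounded by $Cw_a(t-s)$, where $w_a(\tau)=w(\tau)\min(1,a\jb\tau)$ and $\int w_a\lesssim\sqrt a$. From $g=(1+S*)(g_0+Dg)$ we get
\[
\|g\|\le\|g_0\|+Cw*\|g_0\|+K_a*\|g\|,\qquad K_a=C(w_a+w*w_a).
\]
Here $K_a\lesssim w$, and $\int K_a\le1/2$ for small $a$. Iterate the inequality and apply \eqref{ren} to the scalar kernel $K_a$.
\end{proof}

\section{Re-parametrization of $\psi(t)$}
\subsection{The profile}
Write $z=z_1-iz_2=|z|e^{i\alpha}$. Given a function $\Phi(\lambda,z)\in\cS$ and a real frequency $\omega(\lambda,|z|^2)$, define the residual
\[
F=\mathcal G(\Phi)+\lambda J\Phi-\omega\,\partial_\alpha\Phi .
\]
It measures the failure of $e^{-\theta J}\Phi$ to solve \eqref{NLS} under the motion
\begin{equation}\label{model}
\dot\theta=\lambda,\qquad\dot\lambda=0,\qquad\dot z=i\omega z .
\end{equation}
Let $\Pi(\lambda,z)$ be the $\Omega$-orthogonal projection onto the span of $J\Phi$, $\partial_\lambda\Phi$, $\partial_{z_1}\Phi$, $\partial_{z_2}\Phi$. A subscript $n$ on $\Phi$, $F$ or $\Pi F$ denotes the Taylor term of degree $n$ in $z$.

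\begin{proposition}\label{P:prof}
There are polynomials
\[
\Phi=(\phi,0)+(z_1\xi,z_2\eta)+\sum_{n=2}^{2N+1}\Phi_n,\qquad\omega=\epsilon+\sum_{n=1}^N\omega_n|z|^{2n},
\]
and $G\in\cS$ with $PG=0$, all smooth in $\lambda$, such that in $\cS$
\[
F=2\re(z^{N+1}G)+O(|z|^{N+2}),\qquad\Pi F=O(|z|^{2N+2}).
\]
\end{proposition}
\begin{proof}
Call $u(z)$ \emph{even} if its first component is a cosine series in $\alpha$ and its second a sine series. Call it \emph{odd} in the opposite case. Equivalently, $u(\bar z)=\pm\varrho u(z)$ with $\varrho=\operatorname{diag}(1,-1)$. We keep $\Phi$ even. Then $F$ is odd, because $\varrho$ anticommutes with $J$. The projection $\Pi$ preserves parity, because $\varrho$ exchanges the ranges of $\Pi$ at $z$ and $\bar z$ and changes the sign of $\Omega$.

We have $\Pi|_{z=0}=P$ and $F_0=F_1=0$. For $n\ge2$,
\[
F_n=(L-\epsilon\partial_\alpha)\Phi_n-\omega_{(n-1)/2}|z|^{n-1}\partial_\alpha\Phi_1+Z_n,\qquad(\Pi F)_n=PF_n+Z_n' .
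\]
The $\omega$ term occurs only for odd $n$, and $Z_n,Z'_n$ are odd polynomials fixed by the previous steps. Suppose that $\Pi F$ vanishes to degree $n-1$. Then $\Pi^2=\Pi$ shows that $(\Pi F)_n\in\Ran P$, and so $Z_n'\in\Ran P$. We choose $\Phi_n$ one harmonic $j\in\{n,n-2,\dots\}$, $j\geq0$, at a time.

On $\Ran P$ the operator $L-\epsilon\partial_\alpha$ acts by
\begin{align*}
(a\cos j\alpha\;\partial_\lambda\phi,\ b\sin j\alpha\;\phi)&\mapsto\big(j\epsilon a\sin j\alpha\;\partial_\lambda\phi,\ (a-j\epsilon b)\cos j\alpha\;\phi\big),\\
(a\cos j\alpha\;\xi,\ b\sin j\alpha\;\eta)&\mapsto\epsilon\big((ja+b)\sin j\alpha\;\xi,\ -(a+jb)\cos j\alpha\;\eta\big).
\end{align*}
This reaches every odd vector, except that in the second line one direction is missed when $j=1$. That direction is supplied by $\partial_\alpha\Phi_1=-|z|(\sin\alpha\;\xi,\cos\alpha\;\eta)$. So we can choose $P\Phi_n$ and $\omega_{(n-1)/2}$ to make $(\Pi F)_n=0$.

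On $\Ran(1-P)$ and for $j\le N$, the operator $L-\epsilon\partial_\alpha$ is invertible by \eqref{hom}, and it reverses parity. We use it to cancel these harmonics of $(1-P)F_n$. The harmonics $j>N$ of $(1-P)\Phi_n$ are set to zero.

If $F$ vanishes below degree $n$, then $Z'_n=0$ and hence $PF_n=0$. By induction $F_n=0$ for $n\le N$. For the same reason $PF_{N+1}=0$, and $F_{N+1}$ contains only the harmonic $N+1$.
\end{proof}

\subsection{Modulation equations}
Put $p=(\theta,\lambda,z_1,z_2)$, $\Phi_p=e^{-\theta J}\Phi$ and $F_p=e^{-\theta J}F$. Let $\mathcal X$ be the vector field \eqref{model}. With summation over repeated indices,
\begin{equation}\label{prof}
\mathcal G(\Phi_p)=\mathcal X^b\partial_b\Phi_p+F_p .
\end{equation}
The matrix $\Omega(\partial_b\Phi_p,\partial_a\Phi_p)$ is invertible at $z=0$. So, as long as $|z|$ and $\|r\|$ stay small, the implicit function theorem provides $p(t)\in C^1$ with
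\begin{equation}\label{dec}
\psi=\Phi_p+r_p,\qquad r_p=e^{-\theta J}r,\qquad\Omega(r_p,\partial_a\Phi_p)=0\ \text{ for all }a .
\end{equation}
Assume also $\|r\|_\infty\le1$. Set $v=\dot p-\mathcal X$, so that $v^z=\dot z-i\omega z$. Then
\[
\dot r_p=\mathcal G'(\Phi_p)r_p+F_p-v^b\partial_b\Phi_p+\mathcal Q,\qquad|\mathcal Q|\lesssim|r|^2 .
\]
The operator $\mathcal G'$ is $\Omega$-antisymmetric. Differentiating \eqref{prof} and using \eqref{dec}, we find
\[
\Omega(\mathcal G'(\Phi_p)r_p,\partial_a\Phi_p)=-\mathcal X^b\,\Omega(r_p,\partial_a\partial_b\Phi_p)-\Omega(r_p,\partial_aF_p).
\]
The time derivative of the orthogonality conditions is therefore
\begin{equation}\label{mod}
v^b\big[\Omega(\partial_b\Phi_p,\partial_a\Phi_p)-\Omega(r_p,\partial_a\partial_b\Phi_p)\big]
=-\Omega(r_p,\partial_aF_p)+\Omega(F_p+\mathcal Q,\partial_a\Phi_p).
\end{equation}
By Proposition \ref{P:prof} the last term is $O(|z|^{2N+2}+\|r\|^2)$, and $\partial_aF_p=O(|z|^N)$. Hence
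\begin{equation}\label{v}
|v|\lesssim|z|^{2N+2}+|z|^N\|r\|+\|r\|^2 .
\end{equation}
Up to $O(|z|+\|r\|)$ the matrix in \eqref{mod} is block diagonal, with $\Omega(\partial_{z_1}\Phi,\partial_{z_2}\Phi)=\kappa$. Thus the main part of $v^z$ is $-\frac{2i}\kappa\Omega(r,\partial_{\bar z}F)$, and
\begin{equation}\label{z}
\dot z=i\omega z-\tfrac{2i(N+1)}\kappa\,\bar z^N\,\Omega(r,\bar G)+O\big(|z|^{2N+2}+\|r\|^2\big).
\end{equation}

The equation for $r$ can be written as
\begin{equation}\label{r}
\dot r=J(H+\dot\theta)r+\mathcal F,\qquad\mathcal F=B(\lambda)r+F_{N+1}+\cE-J\cN(r),
\end{equation}
where $\cE$ collects the localized errors:
\[
\cE=Pr+(F-F_{N+1})-e^{\theta J}v^b\partial_b\Phi_p-J\big[\cN(\Phi+r)-\cN(\Phi)-\cN(r)-\cN'(\phi)r\big].
\]
The bracket equals
\[
(\cN'(\Phi)-\cN'(\phi))r+\int_0^1\!\!\int_0^1\big(\cN''(a\Phi+br)-\cN''(a\Phi)\big)(\Phi,r)\,da\,db .
\]
The double integral is quadratic in $r$ and carries the Schwartz factor $\Phi$. For $d\ge3$ and $[r]_\infty\le1$, its $*$-norm is $O(\|r\|^2)$ by the algebra property. For $d=1$ it is $O(\|r\|^{3/2})$, because $\|\jb x^{-\sigma}r\|_\infty^2\lesssim\|r\|\,\|r\|_{\cH^1}\lesssim\|r\|$. Finally $Pr=(P-\Pi)r$. Altogether
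\begin{equation}\label{E}
\|\cE\|_*\lesssim|z|^{N+2}+|z|\,\|r\|+\|r\|^{3/2}.
\end{equation}

\subsection{The damping term}
Let $\zeta=i(N+1)\epsilon$. Let $\Psi(\lambda)$ be the outgoing solution of \eqref{hom} with $j=N+1$ and $b=G$. Thus $\Psi=(\zeta+0-L)^{-1}G$. Define $g$ by
\[
r=2\re\big(z^{N+1}\Psi(\lambda)\big)+g .
\]
Substitution in \eqref{z} produces the terms $Y|z|^{2N}z+Y'\bar z^{2N+1}$, where
\[
Y=-\tfrac{2i(N+1)}\kappa\Omega(\Psi,\bar G),\qquad Y'=-\tfrac{2i(N+1)}\kappa\Omega(\bar\Psi,\bar G).
\]
Both are $C^1$ in $\lambda$. The second term is removed by setting
\[
\beta=z+\frac{Y'(\lambda)}{i(2N+2)\epsilon(\lambda)}\,\bar z^{2N+1}.
\]
Using \eqref{v} for the terms which contain $v$, we obtain
\begin{equation}\label{beta}
\dot\beta=i\omega(\lambda,|\beta|^2)\beta+Y(\lambda)|\beta|^{2N}\beta+O\big(|\beta|^{2N+2}+|\beta|^N\|g\|+\|g\|^2\big).
\end{equation}
We put $Y_n=i\omega_n$ for $n<N$ and $Y_N=i\omega_N+Y$. Then $\re Y_N=\frac{2(N+1)}\kappa\im\Omega(\Psi,\bar G)$, which is \eqref{FGR}. Appendix \ref{app} shows that $\re Y=\re\tilde Y_N$, so $\re Y(\lambda_0)=-\Gamma<0$.

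To see the sign of \eqref{FGR} directly, let $\Psi_a=(\zeta+a-L)^{-1}G$ for $a>0$. Then $\Psi_a\to\Psi$ in $X$ as $a\downarrow0$. Write $\Omega(\Psi_a,\bar\Psi_a)=is_a$ with $s_a$ real. We have
\[
\Omega(\Psi_a,\bar G)=(a-\zeta)is_a+\int\Psi_a\cdot\operatorname{diag}(L_+,L_-)\bar\Psi_a .
\]
The integral is real and at least $-C\|\Psi_a\|^2$. The real part of the identity gives $s_a\le C$. The imaginary part then gives $\im\Omega(\Psi_a,\bar G)=as_a\le Ca$, and we let $a\downarrow0$.

\section{Estimates on $\lambda$ and the Decay of $z$ and $r$}
Recall $m$ from \eqref{m}, and put
\[
e(t)=\delta^2w(t),\qquad\mu=m^{N+1}+e .
\]
Since $m\gtrsim\delta\jb t^{-1/2N}$, we have $\mu\lesssim m^2$. Splitting the integrals at $t/2$ shows that, uniformly in $\delta$,
\begin{equation}\label{conv}
w*e\lesssim e,\qquad w*m^j\lesssim m^j\quad(0\le j\le3N).
\end{equation}
By \eqref{data} and interpolation, the decomposition \eqref{dec} holds at $t=0$ with
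\[
|\lambda(0)-\lambda_0|+\big||z(0)|-\delta\big|+\|r(0)\|_{\cH^k}+\|r(0)\|_*\lesssim\delta^2 .
\]

\begin{proposition}\label{P:boot}
If $A$ is large and $\delta$ is small, then \eqref{dec} holds for all $t\ge0$, with
\begin{equation}\label{B1}
|\lambda-\lambda_0|\le\delta^{1/2},\qquad m/2\le|z|\le2m,\qquad\|r\|\le A\mu,
\end{equation}
and
\begin{equation}\label{B2}
[r]_\infty\le A\mu,\quad[r]_2\le A\delta\quad(d\ge3),\qquad\|r\|_\infty\le m^{3/4}\quad(d=1).
\end{equation}
\end{proposition}
\begin{proof}
The inequalities are strict at $t=0$. While they hold, the $\cH^k$ solution and its decomposition can be continued. So it suffices to assume them on $[0,T]$ and improve them there. Constants in $\lesssim$ are independent of $A$, $\delta$ and $T$. Those in $\lesssim_A$ and $C_A$ may depend on $A$. We choose $\delta$ after $A$, and $o(1)$ refers to $\delta\to0$, uniformly in $t$.

\emph{Step 1: the parameters.} By \eqref{v}, $|v|\lesssim_Am^{2N+1}+me$. Hence for $s\le t$
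\begin{equation}\label{lam}
|\lambda(t)-\lambda(s)|+|\dot\theta(s)-\lambda(t)|\lesssim_Am(s).
\end{equation}
This improves the bound on $\lambda$ and makes Proposition \ref{P:lin} applicable.

\emph{Step 2: the sources.} By \eqref{E}, $\|\cE\|_*\lesssim_Am\mu$. For $d\ge3$, the function $\cN$ vanishes to third order, so
\[
\|\cN(r)\|_*\lesssim[r]_3^3\le[r]_2^2[r]_\infty\lesssim_A\delta^2\mu .
\]
For $d=1$, (fC) and the bound $\|\jb xr\|_2\lesssim\jb t\lesssim m^{-2N}$ give
\begin{equation}\label{N1}
\|\cN(r)\|_*\lesssim\jb t\,\|r\|_\infty^{6N+1}\lesssim m^{(10N+3)/4}\le m^{N+2}.
\end{equation}
In both cases $\|\cN(r)\|_*\lesssim_A\delta\mu$. So the same bound holds for
\[
\chi(t):=\Big\|\int_0^tU(t,s)\cN(r(s))\,ds\Big\|.
\]

\emph{Step 3: the remainder $g$.} Let $q=z^{N+1}$ and $b(\lambda)=G+B\Psi$, so that $\Psi=R_0(\zeta)b$. By elliptic regularity $b(\lambda)$ is bounded in $\cS$. Duhamel's formula for \eqref{r} shows that $g$ satisfies the equation of Proposition \ref{P:lin} with
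\begin{align*}
g_0(t)&=U(t,0)r(0)+\int_0^tU(t,s)\big(\cE-J\cN(r)\big)ds+2\re I(t),\\
I(t)&=\int_0^tU(t,s)q(s)b(\lambda(s))\,ds-q(t)\Psi(\lambda(t)).
\end{align*}
Fix $t$, and freeze $\Psi$, $b$ and $\zeta$ at $\lambda_t=\lambda(t)$. Then
\[
\partial_s\big[U(t,s)q\Psi\big]=U(t,s)\big[qb+\big(\dot q-\zeta q-(\dot\theta-\lambda_t)qJ\big)\Psi\big].
\]
(This is justified by applying it to $R_0(\zeta+a)b\in\cS$ and letting $a\downarrow0$.) By Step 1, at time $s\le t$,
\[
|\dot q-\zeta q|+|\dot\theta-\lambda_t|\,|q|+|q|\,\|b(\lambda(s))-b(\lambda_t)\|_*\lesssim_Am(s)^{N+2}.
\]
Integrate over $[0,t]$ and use Lemma \ref{L:out}. This gives $\|I\|\lesssim\delta^{N+1}w+C_A\,w*m^{N+2}$. By \eqref{loc}, \eqref{conv} and Step 2, $\|g_0\|\lesssim e+C_Am^{N+2}+\chi$. Proposition \ref{P:lin} now yields
\begin{equation}\label{g}
\|g\|\lesssim e+C_Am^{N+2}+\chi+w*\chi\lesssim e+C_A\delta\,m^{N+1}.
\end{equation}
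In particular $\|r\|\lesssim\mu$, which improves the bound on $\|r\|$.

\emph{Step 4: the amplitude.} Insert \eqref{g} in \eqref{beta}. Since $|\beta|\simeq m$ and $\re Y(\lambda)=-\Gamma+o(1)$,
\[
\frac d{dt}\log|\beta|=-(\Gamma+o(1))|\beta|^{2N}+\tilde e,\qquad|\tilde e|\lesssim e .
\]
The function $y=|\beta|\exp(-\int_0^t\tilde e)$ equals $(1+o(1))|\beta|$ and satisfies $\frac d{dt}y^{-2N}=2N\Gamma+o(1)$. Hence $|z|=(1+o(1))m$.

\emph{Step 5: the global norms.} Steps 2 and 3 give
\begin{equation}\label{F}
\|\mathcal F\|_*\lesssim\mu .
\end{equation}
Let $d\ge3$. Duhamel's formula and \eqref{3d} give $[r]_\infty\lesssim\mu$. Since $J(H+\dot\theta)$ is antisymmetric on $\cH^\ell$,
\[
\frac d{dt}\|r\|_{\cH^\ell}^2\lesssim[r]_\infty[\mathcal F]_1\lesssim\mu^2 .
\]
As $\int_0^\infty\mu^2\lesssim\delta^2$, we get $[r]_2\lesssim\delta$. Let $d=1$. We use \eqref{1d}, together with the $\cH^1$ bound on $U(t,0)r(0)$ for $t\le1$. Since $m^{N+1}\le m^{N+7/8}$,
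\[
\|r(t)\|_\infty\lesssim\delta^2\jb t^{-1/2}+\int_0^t(t-s)^{-1/2}\mu(s)\,ds\lesssim m^{7/8}.
\]
All of \eqref{B1} and \eqref{B2} have been improved.
\end{proof}

\section{Proof of the Main Theorems \ref{T1} and \ref{T2}}
Put $\gamma=\theta-\int_0^t\lambda$ and $R=\sum_{n\ge2}\Phi_n+r$. By Proposition \ref{P:boot}, $|z|\simeq m$ and $\|R\|\lesssim m^2+\mu\lesssim m^2$. Since $m\lesssim\jb t^{-1/2N}$, this proves Theorem \ref{T1}. Statement (A) of Theorem \ref{T2} follows from \eqref{lam}, and \eqref{FGR} was proved above.

For Statement (B) it suffices to show that
\begin{equation}\label{chi}
\chi(t)\lesssim\jb t^{-1/2-1/N}.
\end{equation}
Indeed, the first inequality in \eqref{g} then gives the same bound for $\|g\|$. So the remainder in \eqref{beta} is $O(\jb t^{-1-1/N})$. Because $|\beta|\gtrsim\delta\jb t^{-1/2N}$, it is also $O(|\beta|^{2N+2})$, with a constant depending on $\delta$.

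For $d=1$, \eqref{chi} follows from \eqref{N1}. Let $d\ge3$. By \eqref{F} we have $\|\mathcal F\|_*\lesssim\jb t^{-1/2-1/2N}$. Duhamel's formula and \eqref{3d} give
\[
[r]_3\lesssim\jb t^{-1/2N}\log(2+t),\qquad[r]_6\lesssim\jb t^{-1/2-1/2N}\log(2+t).
\]
In the integral defining $\chi$ we use \eqref{loc} for $s<t/2$. For $s>t/2$ we use unitarity on $\cH^\ell$ and $[\cN(r)]_2\lesssim[r]_6^3$. The result is
\[
\chi(t)\lesssim w(t)\int_0^{t/2}[r]_3^3\,ds+\int_{t/2}^t[r]_6^3\,ds
\lesssim\jb t^{-3/2}\jb t^{1-1/N}+\jb t^{-1/2-3/2N}\log^3(2+t).
\]
This proves \eqref{chi}, and with it Theorem \ref{T2}. \hfill$\square$

\appendix
\section{Identification of the Coefficient in (FGR)}\label{app}
This appendix serves only to match our notation with the hypothesis of \cite{GS}. The numbers $\tilde Y_n$ are defined there (Sections 7 and 8) as the outcome of a formal expansion
\[
\psi=e^{-\tilde\theta J}\sum_{a+b\le2N+1}R_{ab}(\tilde\lambda)\,\tilde\beta^a\bar{\tilde\beta}^b ,
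\]
whose terms of degree $0$ and $1$ are those of $\Phi$. The parameters move by
\[
\partial_t\tilde\theta=\tilde\lambda+O(|\tilde\beta|^2),\qquad\partial_t\tilde\lambda=O(|\tilde\beta|^2),\qquad\partial_t\tilde\beta=i\epsilon\tilde\beta+\sum_{n=1}^N\tilde Y_n|\tilde\beta|^{2n}\tilde\beta+O(|\tilde\beta|^{2N+2}).
\]
Equation \eqref{NLS} is required to hold through degree $2N$, and its projection onto $\Ran P$ through degree $2N+1$. The $R_{ab}$ are smooth and of polynomial growth in $x$. Those of degree at most $N+1$ are Schwartz, except for $R_{N+1,0}$ and its conjugate, which are outgoing.

\begin{lemma}
For any such expansion, $\re\tilde Y_n=0$ for $n<N$ and $\re\tilde Y_N=\re Y$.
\end{lemma}
\begin{proof}
Solve \eqref{dec} in formal power series. Then $r$, $\theta-\tilde\theta$, $\lambda-\tilde\lambda$ and $z-\tilde\beta$ are $O(|z|^2)$. The derivations of \eqref{mod}, \eqref{r} and \eqref{beta} use only the product rule and integration by parts against Schwartz functions, so they apply to series. The defect in \eqref{NLS} contributes $O(|z|^{2N+2})$ to \eqref{mod} and $O(|z|^{2N+1})$ to \eqref{r}.

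Suppose that $r=O(|z|^n)$ with $n\le N+1$. The part of degree $n$ in \eqref{r} is
\[
(\epsilon\partial_\alpha-L+P)r_n=F_n,
\]
and the coefficients of $r_n$ are outgoing. By uniqueness in \eqref{hom}, $r_n=0$ for $n\le N$ and $r_{N+1}=2\re(z^{N+1}\Psi)$. Thus $g=O(|z|^{N+2})$, and \eqref{v} and \eqref{beta} give
\[
\dot\lambda=O(|\beta|^{2N+1}),\qquad\dot\beta=i\omega\beta+Y|\beta|^{2N}\beta+O(|\beta|^{2N+2}).
\]
Regard $\rho=|\tilde\beta|^2-|\beta|^2=O(|\beta|^3)$ as a series in $\beta$ with coefficients depending on $\lambda$. Then $\dot\rho=\omega\,\partial_{\arg\beta}\rho+O(|\beta|^{2N+3})$, so the angular mean of $\dot\rho$ is $O(|\beta|^{2N+3})$. On the other hand,
\[
\tfrac12\dot\rho=\sum_{n=1}^N\re\tilde Y_n(\tilde\lambda)\,|\tilde\beta|^{2n+2}-\re Y(\lambda)\,|\beta|^{2N+2}+O(|\beta|^{2N+3}).
\]
Comparing the lowest terms for $n=1,\dots,N$ in turn proves the lemma.
\end{proof}

\begin{thebibliography}{99}
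\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa 2 (1975), 151--218.
\bibitem{Be} M. Beceanu, New estimates for a time-dependent Schr\"odinger equation, Duke Math. J. 159 (2011), 417--477.
\bibitem{BP} V. S. Buslaev and G. S. Perelman, On the stability of solitary waves for nonlinear Schr\"odinger equations, Amer. Math. Soc. Transl. (2) 164 (1995), 75--98.
\bibitem{BS} V. S. Buslaev and C. Sulem, On asymptotic stability of solitary waves for nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 419--475.
\bibitem{Caz} T. Cazenave, Semilinear Schr\"odinger Equations, Courant Lecture Notes 10, AMS, 2003.
\bibitem{Cu} S. Cuccagna, The Hamiltonian structure of the nonlinear Schr\"odinger equation and the asymptotic stability of its ground states, Comm. Math. Phys. 305 (2011), 279--331.
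\bibitem{CM} S. Cuccagna and M. Maeda, Revisiting asymptotic stability of solitons of nonlinear Schr\"odinger equations via refined profile method, J. Evol. Equ. 22 (2022); arXiv:2111.02681.
\bibitem{CMi} S. Cuccagna and T. Mizumachi, On asymptotic stability in energy space of ground states for nonlinear Schr\"odinger equations, Comm. Math. Phys. 284 (2008), 51--77.
\bibitem{FW} A. Floer and A. Weinstein, Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential, J. Funct. Anal. 69 (1986), 397--408.
\bibitem{GS} Zhou Gang and I. M. Sigal, Relaxation of solitons in nonlinear Schr\"odinger equations with potential, Adv. Math. 216 (2007), 443--490. Numbering refers to arXiv:math-ph/0603060.
\bibitem{GoS} M. Goldberg and W. Schlag, Dispersive estimates for Schr\"odinger operators in dimensions one and three, Comm. Math. Phys. 251 (2004), 157--178.
\bibitem{JK} A. Jensen and T. Kato, Spectral properties of Schr\"odinger operators and time-decay of the wave functions, Duke Math. J. 46 (1979), 583--611.
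\bibitem{LLY} Z. Lei, J. Liu and Z. Yang, Energy transfer, weak resonance, and Fermi's golden rule in Hamiltonian nonlinear Klein--Gordon equations, arXiv:2201.06490.
\bibitem{Oh} Y.-G. Oh, Existence of semiclassical bound states of nonlinear Schr\"odinger equations with potentials of the class $(V)_a$, Comm. Partial Differential Equations 13 (1988), 1499--1519.
\bibitem{Pr} J. Pr\"uss, Evolutionary Integral Equations and Applications, Birkh\"auser, 1993.
\bibitem{Sch} W. Schlag, Dispersive estimates for Schr\"odinger operators: a survey, Ann. of Math. Stud. 163 (2007), 255--285; arXiv:math/0501037.
\bibitem{Si} I. M. Sigal, Non-linear wave and Schr\"odinger equations I. Instability of periodic and quasiperiodic solutions, Comm. Math. Phys. 153 (1993), 297--320.
\bibitem{SW} A. Soffer and M. I. Weinstein, Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations, Invent. Math. 136 (1999), 9--74.
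\bibitem{TY} T.-P. Tsai and H.-T. Yau, Asymptotic dynamics of nonlinear Schr\"odinger equations: resonance-dominated and dispersion-dominated solutions, Comm. Pure Appl. Math. 55 (2002), 153--216.
\end{thebibliography}
\end{document}
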